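# Speeds of Convergence in Repeated Games with Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-sum repeated games with incomplete information on one side, in which the uninformed player's signals may depend on the state. The Aumann–Maschler theorem identifies the limit $v_\infty$ of the $n$-stage values $v_n$. For every finite signalling structure, we determine the exact order of $n(v_n-v_\infty)$ in the worst case over payoffs. The possible orders are $1$, $\ln\ln n$, $\ln n$, $(n\ln n)^{1/2}$, $n^{2/3}$, $n^{2/3}(\ln n)^{1/3}$, and two infinite families, $\ln n/\ln_m n$ and $(n\ln n/\ln_m n)^{1/2}$, where $\ln_m$ is the $m$-times iterated logarithm. All of them occur, and finitely many linear conditions on the signal distributions decide which one applies. The uninformed player can attain the bound at all horizons with a single strategy.

## 1 Introduction

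A player who acts on private information tends to give it away. Aumann and Maschler (1995) showed that, in the long run, she can do no better than to disclose part of what she knows and then behave in a way that discloses nothing more. Over a finite horizon she can do better, because her opponent needs time, and often costly observations, to notice what she is doing. Her extra gain is the *error term* of the repeated game. Its worst-case order is classical when actions are observed, or when signals do not depend on the state. For general signals an upper bound is known. To our knowledge, it has remained open which orders can arise and which features of the signals select among them. We answer both questions.

An example shows what changes when signals depend on the state. An auditor (he) oversees a firm (she) that tosses a coin in each of $n$ stages. There are two equally likely states. In state 1 the firm chooses how the coin lands. In state 2 the coin is fair whatever she does. In each stage the auditor waits, blocks, or inspects, and he sees the coin only if he inspects. Table 1 gives his losses, which he does not observe.

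| | wait | block | inspect |
|---|---|---|---|
| State 1, heads | $1$ | $0$ | $1$ |
| State 1, tails | $-1$ | $0$ | $1$ |
| State 2 | $0$ | $1$ | $1$ |

*Table 1: Payments from the auditor to the firm.*

The limit value is $0$. If the firm imitates a fair coin, waiting costs nothing. If she does not, the auditor eventually finds out and blocks.

Suppose now that she tilts the coin by a small amount $\delta$. Waiting throughout costs about $\delta n$. Blocking is cheaper only once the probability of state 2 is below about $\delta$, and reaching that confidence takes about $\delta^{-2}\ln(1/\delta)$ inspections. Equating the two costs suggests a total loss of order $n^{2/3}(\ln n)^{1/3}$, which we show to be the exact order. The logarithm appears because the firm can do something in state 1 that she cannot do in state 2. The auditor must then keep guarding against state 2 long after it has become unlikely.

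Section 2 sets up the model. In Section 3, we attach to every finite signalling structure an order of growth $R_n$, read from the polytopes of signal distributions that the informed player can generate in each state. Theorem 1 shows that every game with this structure has an error term $O(R_n/n)$, and that some game has an error term of exactly this order. We impose no support or genericity assumption. Signals of probability zero matter through an integer that we call *depth*, and each depth produces a different iterated logarithm.

In Section 4, we apply the classification to familiar monitoring structures and show that every order on the list occurs (Theorem 2). In Section 5, we show that the uninformed player need not know the horizon, and that the same classification holds under discounting (Theorem 3).

**Related Literature.** When actions are observed, Aumann and Maschler (1995) bound the error term by $O(n^{-1/2})$. Zamir (1971) shows that this is sharp, and gives games with errors of order $\ln n/n$ and $1/n$. Sandomirskiy (2018) studies which payoffs make the total error bounded. For state-independent signals the worst case is $n^{-1/3}$ (Zamir, 1973; Mertens, Sorin and Zamir, 2015). For general signals, Kohlberg (1975) constructs an optimal strategy for the uninformed player.

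The closest paper is Mertens (1998), to whom we attribute the general bound $O((\ln n/n)^{1/3})$. We have not been able to consult its text, so we claim no priority for this top order or for its sharpness, and our proofs do not rely on it. Our contribution is the matching upper and lower bound for each signalling structure, and hence the complete list of orders.

A parallel literature studies regret under partial monitoring (Rustichini, 1999), where the feedback matrix is known. Bartók, Foster, Pál, Rakhlin and Szepesvári (2014) show that only four orders of regret are possible. Kwon and Perchet (2017) obtain the worst-case rate for approachability. Lattimore (2022) characterizes the exponent of Rustichini's regret, which leaves subpolynomial factors undetermined. In our model the feedback matrix depends on the unknown state, and most of the distinctions are subpolynomial. We borrow the method of charging each stage's loss to the change in a concave function of the posterior. It goes back to Aumann and Maschler, and was developed for regret by Russo and Van Roy (2014) and Lattimore and Szepesvári (2019).

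Our lower bounds are two-point testing arguments in the tradition of Chernoff (1959); see Modak, Bakshi, Dey and Prabhakaran (2025) for sequential testing against an adversary. The iteration that defines depth is a form of facial reduction (Borwein and Wolkowicz, 1981). Its role resembles that of the singularity degree in the error bounds of Sturm (2000).

## 2 Signalling Structures and Error Terms

**Primitives.** A *signalling structure* $Q$ consists of finite sets of states $K$, actions $I$ of the informed player (she), experiments $E$, and signals $S$, together with distributions $Q^k_e(\cdot\mid i)\in\Delta(S)$.

A *game on $Q$* adds a prior $p\in\Delta(K)$, a finite action set $J$ for the uninformed player (he), a map $j\mapsto e(j)$ from $J$ onto $E$, and payoffs $G^k(i,j)$, which he pays to her. We write $\|G\|=\max|G^k(i,j)|$.

The state $k$ is drawn once from $p$ and told to her. In each stage the players simultaneously choose $i$ and $j$, and he observes a signal drawn from $Q^k_{e(j)}(\cdot\mid i)$. He observes nothing else, and both players have perfect recall. She may receive any finite signal about past play. Let $v_n$ be the value of the game whose payoff is the expected average over $n$ stages.

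**Flags.** A mixed action $x\in\Delta(I)$ in state $k$ generates one signal distribution for each experiment. We call this list a *flag*:
$$\varphi^k(x)=\Big(\sum_i x(i)\,Q^k_e(s\mid i)\Big)_{(e,s)}\in\mathbb R^{E\times S}.$$
The flags available in state $k$ form a polytope $F^k=\varphi^k(\Delta(I))$. We call the elements of $E\times S$ *coordinates*, and write $S_e=\{e\}\times S$.

**The limit value.** A profile $(x^k)_{k\in K}$ is *nonrevealing* at $q\in\Delta(K)$ if $\varphi^k(x^k)$ is the same for all $k$ in the support of $q$. Let
$$u(q)=\max_{x\text{ nonrevealing at }q}\ \min_{j\in J}\ \sum_k q^kG^k(x^k,j),$$
with $u(q)=-\infty$ if no such profile exists. The Aumann–Maschler theorem states that $v_n\ge\operatorname{Cav}u(p)$ and that $v_n\to v_\infty:=\operatorname{Cav}u(p)$, where $\operatorname{Cav}u$ is the least concave function above $u$ (Mertens, Sorin and Zamir, 2015, Chapter V). The *error term* is $v_n-v_\infty$.

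Three features of the model deserve comment. First, several actions may carry the same experiment. This separates what the uninformed player can observe from what he has to decide, and it lets us fix the former while varying the latter.

Second, her signals play no role. Our upper bounds allow her to see all past play, and our lower bounds use strategies that ignore it.

Third, the error term is zero if there is only one state, or if all flags in all states coincide. We exclude these two cases throughout.

## 3 The Classification

**Triples.** A *triple* $(k,l,e)$ consists of two distinct states and an experiment. One should think of $k$ as the likely state, of $l$ as the state to be ruled out, and of $e$ as the experiment that comes with his myopically best action. The triple is *pooling* if $F^k\cap F^l\neq\emptyset$, and *separated* otherwise. A pair $(f,g)$ always denotes an element of $F^k\times F^l$.

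For a set $F$ of flags, let $Z(F)$ be the set of coordinates at which every flag in $F$ vanishes, so that $Z(\emptyset)=E\times S$. Given a triple, we write
$$Z=Z(F^k\cap F^l).$$
These are the observations that never occur while the two states behave alike. A discrepancy of size $\delta$ outside $Z$ can take about $\delta^{-2}$ observations to detect. A discrepancy on $Z$ can be detected faster.

**Depth.** The next definition records how well she can avoid signals that rule out state $l$ at once.

**Definition 1 (Depth).** Given a triple, let $N_0=\{(f,g): f=g\text{ on }Z\cap S_e\}$. For $\nu\geq0$, let
$$Y_\nu=Z\big(\{g:(f,g)\in N_\nu\text{ for some }f\}\big),\qquad N_{\nu+1}=\{(f,g)\in N_\nu: f=0\text{ on }Y_\nu\}.$$
The *depth* of the triple is the least $\nu$ such that $N_\nu$ contains no pair with $f\notin F^l$. It is $\infty$ if there is no such $\nu$.

The sets $Y_\nu$ increase with $\nu$, so the iteration stabilizes after finitely many steps.

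Let $\ln_0x=x$ and $\ln_{m+1}x=\ln(\ln_mx)$, and put $\ln_\infty x=1$. Define
$$\Lambda_m=\frac{\ln n}{\ln_m n},\qquad\text{so that}\quad \Lambda_1=1,\quad \Lambda_2=\frac{\ln n}{\ln\ln n},\quad\dots,\quad\Lambda_\infty=\ln n.$$

**Definition 2 (Order of a signalling structure).** The *order* $R_n$ of $Q$ is the fastest-growing entry of Table 2 whose condition holds for some triple. If no condition holds, $R_n=1$.

| | Triple | Condition | Order |
|---|---|---|---|
| C1 | pooling | some $(f,g)$ with $f\notin F^l$ has $f=g$ on $Z\cup S_e$ | $n^{2/3}(\ln n)^{1/3}$ |
| C2 | pooling | two distinct flags in $F^k\cap F^l$ agree on $S_e$ | $n^{2/3}$ |
| C3 | pooling | the depth is $m$, with $1\le m\le\infty$ | $(n\Lambda_m)^{1/2}$ |
| C4 | pooling | $F^k\cap F^l$ contains two distinct flags | $n^{1/2}$ |
| C5 | pooling | some $f\in F^k\setminus F^l$ vanishes on $Z(F^l)\cap S_e$ | $\ln n$ |
| C6 | separated | the depth is $m$, with $2\le m\le\infty$ | $\Lambda_m$ |
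| C7 | separated | some $(f,g)\in N_0$ has $f=0$ on $Z(F^l)$ | $\ln\ln n$ |

*Table 2: Conditions on a triple and the associated orders.*

Each condition can be checked by solving finitely many linear programs. Our main result is that these conditions determine the speed of convergence.

**Theorem 1 (Exact speed of convergence).** *For every signalling structure $Q$ there are constants $c,C>0$ and $n_0$ such that:*

1. *Every game on $Q$ satisfies $v_n-v_\infty\le C\|G\|R_n/n$ for all $n\ge n_0$.*
2. *Some game on $Q$ with $\|G\|\le1$ satisfies $v_n-v_\infty\ge cR_n/n$ for all $n\ge n_0$.*

The proof is in Appendix A. The constant in part 1 depends neither on the prior nor on $J$, and the game in part 2 does not depend on $n$.

We outline the argument here. Suppose that $k$ is the most likely state, that $r$ is the posterior odds of $l$ against $k$, and that she uses flags $(f,g)$. Against a myopic best reply, the contribution of $l$ to her gain in that stage is at most a constant times
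$$r\,|f-g|+\min\{r,\operatorname{dist}(f,F^l)\}.$$
The first term is the classical one, and it shrinks in proportion to $r$. The second is absent when signals do not depend on the state. It does not shrink until $r$ is already small, and it is the source of every logarithm in Table 2.

We charge these gains, and the cost of experimenting, to the decrease of the functions $(q^k)^{1-\alpha}(q^l)^\alpha$ of the posterior $q$, for exponents $\alpha$ between about $1/\ln n$ and $1/2$. The same functions give the lower bounds.

To see where iterated logarithms come from, note that he needs about $\ln n$ units of log-likelihood to dismiss state $l$. A signal that is impossible in state $l$ supplies them all at once. She therefore gives weight only $1/\ln n$ to behavior that produces such a signal in state $k$. The same behavior, used in state $l$, provides cover for a second group of signals. These now have likelihood ratio about $\ln n$ and are worth $\ln\ln n$ units each, so she can produce them with probability $1/\ln\ln n$. That provides cover for a third group, and so on. At depth $m$ she runs out of layers, a costly experiment yields about $\ln_mn$ units, and he needs $\Lambda_m$ such experiments.

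## 4 Applications

### 4.1 Familiar Monitoring Structures

If all the polytopes $F^k$ coincide, every triple is pooling and no flag lies outside $F^l$. Only C2 and C4 can hold, and we recover the two classical orders.

**Corollary 1 (State-independent signals).** *Suppose that $F^k$ does not depend on $k$. Then $R_n=n^{1/2}$ if the signal distribution of each single experiment determines the flag, and $R_n=n^{2/3}$ otherwise.*

Suppose instead that, for each $e$, the support of $Q^k_e(\cdot\mid i)$ does not depend on $(k,i)$. Then $N_1=N_0$, so every depth is $0$ or $\infty$, and C7 implies C6 with $m=\infty$.

**Corollary 2 (Common support).** *Under common support, $R_n$ is one of $1$, $\ln n$, $n^{1/2}$, $(n\ln n)^{1/2}$, $n^{2/3}$ and $n^{2/3}(\ln n)^{1/3}$.*

### 4.2 Every Order Occurs

All the examples below have two states. An experiment is *blank* if it always returns the same signal.

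**Example 1 (Coins).** In the auditing game, identify a flag with the probability of heads, so that $F^1=[0,1]$ and $F^2=\{1/2\}$. The triple $(1,2,\text{blank})$ satisfies C1, and $R_n=n^{2/3}(\ln n)^{1/3}$. Table 1 is the game constructed for this triple in Appendix A.3, with duplicate and dominated actions removed. Its error term is therefore of exact order $(\ln n/n)^{1/3}$.

If the blank experiment is removed, C1 and C2 fail, and the triple with $(k,l)=(1,2)$ has infinite depth. Hence $R_n=(n\ln n)^{1/2}$.

If she controls the coin in both states, Corollary 1 gives $n^{2/3}$ with the blank experiment and $n^{1/2}$ without it. If she controls it in neither state, and its bias is $1/3$ in one state and $2/3$ in the other, all triples are separated. The order is then $\ln n$ with the blank experiment and $1$ without it.

**Example 2 (Two boxes).** In state 1, two boxes are empty. In state 2, she places an object in the box of her choice at each stage. Each of two experiments opens one box.

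All triples are separated. For each of them, $N_0$ consists of the single pair in which the object is in the unopened box, and $N_1$ is empty. Thus all depths equal $1$. Since $Z(F^2)=\emptyset$, condition C7 holds, and $R_n=\ln\ln n$.

**Example 3 (Shifted signals).** Let $I=\{1,\dots,m\}$. Experiment 1 shows $i$ in both states. Experiment 2 shows $i$ in state 1 and $i+1$ in state 2. All triples are separated.

For the triple $(1,2,1)$, the set $N_0$ consists of the pairs generated by the same mixed action $x$ in both states. Experiment 2 never shows $1$ in state 2, so $N_1$ requires $x(1)=0$. Inductively, $N_\nu$ requires $x(1)=\dots=x(\nu)=0$, and the depth is $m$. The triple $(2,1,1)$ eliminates actions from the top and also has depth $m$. For the triples with $e=2$, the set $N_0$ pairs action $i+1$ in state 1 with action $i$ in state 2, and the same elimination gives depth $m-1$. Hence $R_n=\Lambda_m$ for $m\ge2$.

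Now add an action $0$ that produces signal $0$ in both states under both experiments. Its flag is the only point of $F^1\cap F^2$, so C2 fails. Flags that agree on $Z$ are equal, so C1 fails. The elimination proceeds as before until only action $0$ remains. Hence $R_n=(n\Lambda_m)^{1/2}$.

These examples cover every entry of Table 2, which proves the following.

**Theorem 2 (The list of orders).** *The orders of finite signalling structures are exactly the following, listed by increasing growth:*
$$1,\quad \ln\ln n,\quad \Lambda_2,\ \Lambda_3,\ \dots,\quad \ln n,\quad n^{1/2},\quad (n\Lambda_2)^{1/2},\ (n\Lambda_3)^{1/2},\ \dots,\quad (n\ln n)^{1/2},\quad n^{2/3},\quad n^{2/3}(\ln n)^{1/3}.$$
*Each occurs with two states and at most two experiments.*

## 5 Unknown Horizons and Discounting

The strategy behind Theorem 1 is tuned to the horizon. Removing this dependence costs only a constant factor. Let $v_\lambda$ denote the value when stage $t$ has weight $\lambda(1-\lambda)^{t-1}$.

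**Theorem 3 (One strategy for all horizons).** *For every $Q$, the constants in Theorem 1 can be chosen so that:*

1. *In every game on $Q$, the uninformed player has a strategy that holds the expected average payoff of the first $n$ stages to at most $v_\infty+C\|G\|R_n/n$, against every strategy and for all $n\ge n_0$.*
2. *For $\lambda\le1/n_0$, every game on $Q$ satisfies $v_\lambda-v_\infty\le C\|G\|\lambda R_{\lceil1/\lambda\rceil}$. The game in part 2 of Theorem 1 satisfies $v_\lambda-v_\infty\ge c\lambda R_{\lceil1/\lambda\rceil}$.*

The proof is in Appendix B. Our upper bound controls the cumulative payoff at every stage up to the horizon. He can therefore restart on consecutive blocks, with lengths chosen so that the bound doubles from one block to the next.

## 6 Conclusions

The worst-case speed of convergence in the Aumann–Maschler theorem can be read from the signal distributions, two states at a time. The power of $n$ reflects whether small departures from pooling are hard to detect, and whether some experiment misses them entirely. The logarithmic factors reflect how long an unlikely state remains a threat.

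Our classification concerns signalling structures. A particular payoff function may converge faster than the worst case, and we do not classify individual games. We also leave open how the constants depend on the size of the structure.

## Mathematical conventions

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $Q$. The horizon $n$ is always larger than a threshold that depends only on $Q$. We abbreviate $L=\ln n$ and $R=R_n$.

All norms and distances are $\ell^1$. For a set $U$ of coordinates, $f(U)=\sum_{z\in U}f(z)$ and $|f|_U=\sum_{z\in U}|f(z)|$. Given a triple and a pair $(f,g)$, we write
$$\rho=|f-g|,\qquad d=\operatorname{dist}(f,F^l)\le\rho .$$
By averaging, every nonempty convex set $F$ of flags contains a flag that is positive outside $Z(F)$.

**Polyhedral error bounds.** Hoffman (1952) shows that for every matrix $M$ there is a constant $C$ such that
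$$\operatorname{dist}(w,\{w':Mw'\le b\})\le C|(Mw-b)^+|$$
for all $w$ and all $b$ for which the system is feasible. We use two consequences, each for finitely many objects determined by $Q$.

- **(P1)** Let $b$ be a sum of absolute values of affine functions on a polytope. If a Lipschitz function $\chi$ vanishes at every zero of $b$ in the polytope, then $|\chi|\lesssim b$ on the polytope. When $b$ has no zero, this follows from compactness, and $b\gtrsim1$.
- **(P2)** If $x\in\Delta(I)$ and $h\in F^k$, then some $y\in\Delta(I)$ has $\varphi^k(y)=h$ and $|y-x|\lesssim|h-\varphi^k(x)|$.

**Divergences.** For $0<\alpha\le1/2$ and $x,y\ge0$, let
$$\psi_\alpha(x,y)=(1-\alpha)x+\alpha y-x^{1-\alpha}y^\alpha .$$
This function is nonnegative, convex and homogeneous of degree one, hence subadditive. For flags $f,g$, let
$$D^e_\alpha=\sum_{z\in S_e}\psi_\alpha(f(z),g(z))=1-\sum_{z\in S_e}f(z)^{1-\alpha}g(z)^\alpha,\qquad D_\alpha=\sum_{e\in E}D^e_\alpha .$$
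We also write $H_e=2D^e_{1/2}=\sum_{z\in S_e}(\sqrt{f(z)}-\sqrt{g(z)})^2$ and $H=\sum_eH_e$.

## A Omitted proofs from Section 3

### A.1 Estimates for a pair of flags

Part (i) of the first lemma is an inequality of Kittaneh and Manasrah (2010).

**Lemma A.1.** *Let $0<\alpha\le1/2$.*

*(i) $\psi_\alpha(x,y)\ge\alpha(\sqrt x-\sqrt y)^2$.*

*(ii) If $x>0$ and $x\ge3y$, then $\psi_\alpha(x,y)\ge\frac{x}{25}\min\{1,\alpha\ln(x/y)\}$.*

*(iii) If $y>0$, then $\psi_\alpha(x,y)\le\alpha\big(y-x+x\ln(x/y)\big)\le\alpha(x-y)^2/y$.*

*Proof.* For (i), note that $x^{1-\alpha}y^\alpha=x^{1-2\alpha}(\sqrt{xy})^{2\alpha}\le(1-2\alpha)x+2\alpha\sqrt{xy}$.

For (ii), let $t=\ln(x/y)\in[1,\infty]$ and $t'=\min\{t,1/\alpha\}\geq 1$. Then
$$\frac{\psi_\alpha(x,y)}x=\int_0^t\alpha\exp(-\alpha s)\big(1-\exp(-(1-\alpha)s)\big)\,ds .$$
On $[t'/2,t']$ the integrand is at least $\alpha\exp(-1)(1-\exp(-1/4))\ge2\alpha/25$.

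For (iii), use $(y/x)^\alpha\ge1+\alpha\ln(y/x)$ and then $\ln(x/y)\le x/y-1$. The case $x=0$ is immediate. ∎

**Lemma A.2.** *For every triple and every pair $(f,g)$,*
$$|f-g|_{S_e}\lesssim\sqrt{H_e},\qquad \rho\lesssim\sqrt H,\qquad |f-g|_{Z\cap S_e}\lesssim\sqrt{\rho H_e},\qquad |f-g|_Z\lesssim\sqrt{\rho H}.$$

*Proof.* For any set $U$ of coordinates, the Cauchy–Schwarz inequality gives
$$|f-g|_U^2\le2\big(f(U)+g(U)\big)\sum_{z\in U}\big(\sqrt{f(z)}-\sqrt{g(z)}\big)^2 .$$
This yields the first two bounds. The function $f(Z)+g(Z)$ vanishes whenever $f=g$, so (P1) gives $f(Z)+g(Z)\lesssim\rho$. This yields the other two. ∎

The next two lemmas are the two halves of the argument about depth.

**Lemma A.3.** *Fix a triple and a finite $m\ge1$ that is at least its depth. For all sufficiently large $\xi$, and uniformly in $(f,g)$,*
$$|f-g|_{Z\cap S_e}\le\exp(-\xi/8)\,d\qquad\text{implies}\qquad D_{1/\xi}\gtrsim d\,\frac{\ln_{m-1}\xi}{\xi}.$$

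*Proof.* Assume $d>0$, and write $\xi_\nu=\ln_\nu\xi$. Let $b_0=|f-g|_{Z\cap S_e}$ and $b_{\nu+1}=b_\nu+f(Y_\nu)$. The zero set of $b_\nu$ in $F^k\times F^l$ is $N_\nu$. Since $g(Y_\nu)$ vanishes on $N_\nu$ and $d$ vanishes on $N_m$, (P1) gives
$$g(Y_\nu)\lesssim b_\nu,\qquad b_m\ge t_md$$
for a constant $t_m>0$.

For $\nu<m$, put $t_\nu=\exp(-\xi_\nu/8)$. Let $\nu$ be the largest index below $m$ with $b_\nu\le t_\nu d$. It exists because $0$ qualifies, and it satisfies $b_{\nu+1}\ge t_{\nu+1}d$. As $\xi\to\infty$, we have $\ln(t_{\nu+1}/t_\nu)\sim\xi_\nu/8$. Hence, for large $\xi$,
$$f(Y_\nu)=b_{\nu+1}-b_\nu\ge\tfrac12t_{\nu+1}d,\qquad \ln\frac{f(Y_\nu)}{g(Y_\nu)}\ge\frac{\xi_\nu}{16}.$$
Subadditivity and Lemma A.1(ii) give
$$D_{1/\xi}\ge\psi_{1/\xi}\big(f(Y_\nu),g(Y_\nu)\big)\gtrsim d\,t_{\nu+1}\xi_\nu/\xi .$$
If $\nu=m-1$, this is the claim. Otherwise $t_{\nu+1}\xi_\nu=\xi_\nu^{7/8}\ge\xi_{\nu+1}\ge\xi_{m-1}$. ∎

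**Lemma A.4.** *Suppose a triple has depth $m$, with $1\le m\le\infty$. Then there are $f^*\in F^k\setminus F^l$ and pairs $(f_n,g_n)\in N_0$ such that $f_n\to f^*$ and $D_{1/L}(f_n,g_n)\lesssim1/\Lambda_m$.*

*Proof.* If $m=1$, any fixed pair in $N_0$ with $f\notin F^l$ works, because $D_{1/L}\le|E|$.

If $m=\infty$, choose $\nu$ with $N_{\nu+1}=N_\nu$. Take a pair in $N_\nu$ with $f\notin F^l$. Mix it with a pair in $N_\nu$ whose second flag is positive outside $Y_\nu$, using a weight small enough that the first flag stays outside $F^l$. The resulting pair has $g>0$ wherever $f>0$, since $f=0$ on $Y_\nu$. Lemma A.1(iii) gives $D_{1/L}\lesssim1/L$.

Now let $2\le m<\infty$. For $\nu\le m-2$, choose $(f^\nu,g^\nu)\in N_\nu$ with $g^\nu$ positive outside $Y_\nu$, and put $\beta_\nu=1/\ln_{\nu+1}n$. Choose $(f^{m-1},g^{m-1})\in N_{m-1}$ with $f^*:=f^{m-1}\notin F^l$, and put $\beta_{m-1}=1$. Let $(f_n,g_n)$ be the average of these pairs with weights proportional to $\beta_\nu$. It lies in $N_0$, and $f_n\to f^*$.

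Write $\psi=\psi_{1/L}$. Since $\sum_\nu\beta_\nu\ge1$, homogeneity and subadditivity give, at each coordinate,
$$\psi(f_n,g_n)\le\psi(\beta_0f^0,0)+\sum_{\nu=1}^{m-1}\psi(\beta_\nu f^\nu,\beta_{\nu-1}g^{\nu-1})+\psi(0,g^{m-1}).$$
The first and last terms are at most $1/L$. For $\nu\ge1$, the flag $f^\nu$ vanishes on $Y_{\nu-1}$, so $g^{\nu-1}>0$ wherever $f^\nu>0$. By Lemma A.1(iii), the $\nu$-th term of the sum is
$$\lesssim\frac{1+\beta_\nu\ln(1/\beta_{\nu-1})}{L}=\frac{1+\beta_\nu\ln_{\nu+1}n}{L}.$$
This equals $2/L$ for $\nu\le m-2$, and $(1+\ln_mn)/L$ for $\nu=m-1$. ∎

### A.2 Proof of Theorem 1 (upper bound)

Normalize $\|G\|\le1$. As a limit of the functions $v_n$, the concave function $\operatorname{Cav}u$ is bounded by $1$ and is $1$-Lipschitz in the prior. Hence there is $a\in[-3,3]^K$ with
$$\langle a,p\rangle=v_\infty,\qquad \langle a,q\rangle\ge u(q)\quad\text{for all }q\in\Delta(K).$$
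Indeed, at an interior prior any supporting vector has $|a^k-a^l|\le2$ and $|\langle a,p\rangle|\le1$. At a boundary prior we take a limit of such vectors.

The proof has three steps. We bound her gain in one stage, compare that gain with the information she releases, and sum over stages.

**Lemma A.5 (The gain in one stage).** *Let $q\in\Delta(K)$ with $q^k>0$, and let $(x^l)_{l\in K}$ have flags $(f^l)_{l\in K}$. Put $\rho_l=|f^k-f^l|$ and $d_l=\operatorname{dist}(f^k,F^l)$. Then some $j\in J$ satisfies*
$$\sum_lq^l\big(G^l(x^l,j)-a^l\big)\lesssim\sum_{l\ne k}\big(q^l\rho_l+\min\{q^l,d_l\}\big).$$

*Proof.* Let $c_0\in(0,1]$ be a small constant. Let $K'$ be the set of states $l$ with $d_l<\min\{q^l,c_0\}$, which contains $k$. Put $\sigma=\sum_{l\in K'}d_l\le|K|c_0$.

Apply (P1) to the function $\sum_{l\in K'}|g^l-g^k|$ on $\prod_{l\in K'}F^l$. This function equals $\sigma$ when each $g^l$ is a point of $F^l$ nearest to $f^k$. If $c_0$ is small enough, the function must therefore have a zero. Thus $\bigcap_{l\in K'}F^l$ is nonempty, and it contains a flag $h$ with $|h-f^k|\lesssim\sigma$.

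By (P2), each $l\in K'$ has a mixed action $y^l$ with flag $h$ and $|y^l-x^l|\lesssim\sigma+\rho_l$. These actions are nonrevealing at $q(\cdot\mid K')$. Hence some $j$ satisfies
$$\sum_{l\in K'}q^l\big(G^l(y^l,j)-a^l\big)\le0 .$$
Replacing $y$ by $x$ adds at most a constant times $\sigma+\sum_lq^l\rho_l$, and $d_l=\min\{q^l,d_l\}$ on $K'$. A state $l\notin K'$ has $d_l\ge c_0q^l$, so it adds at most $4q^l\le4\min\{q^l,d_l\}/c_0$. ∎

**Lemma A.6 (Gain against information).** *Let $\eta=R/n$. There are weights $w_\alpha\geq0$ on finitely many $\alpha\in(0,1/2]$, with $\sum_\alpha w_\alpha\lesssim R$, that have the following property. For every triple, every pair $(f,g)$ and every $r\in[0,1]$, some $\varepsilon\in[0,1]$ satisfies*
$$r\rho+\min\{r,d\}+\varepsilon\ \lesssim\ \eta+\sum_\alpha w_\alpha r^\alpha\big(D^e_\alpha+\varepsilon D_\alpha\big).\tag{1}$$

*Proof.* Put weight $R$ on each of $\alpha=1/2$ and $\alpha=1/L$. Further weights are added in Case 2.

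If $r<1/n$, take $\varepsilon=0$. Assume from now on that $r\ge1/n$, so that $r^{1/L}\ge\exp(-1)$. By Lemma A.1(i), the right side of (1) is at least a constant times
$$\eta+R\Big(\sqrt r+\frac1L\Big)(H_e+\varepsilon H)+R\big(D^e_{1/L}+\varepsilon D_{1/L}\big).\tag{2}$$

**Separated triples.** Here $Z=E\times S$, $d\gtrsim1$ and $H\gtrsim1$. The left side of (1) is $\lesssim r+\varepsilon$. By (2), the choice $\varepsilon=0$ works whenever $H_e\gtrsim\sqrt r$.

*Case 1: C7 fails for this triple.* Then $|f-g|_{S_e}+f(Z(F^l))$ has no zero, so one of its two terms is $\gtrsim1$. If it is the first, then $H_e\gtrsim1$ and we take $\varepsilon=0$. If it is the second, then $D_{1/L}\ge\frac12f(Z(F^l))\gtrsim1$ and we take $\varepsilon=1$.

*Case 2: C7 holds for this triple.* Let $m$ be the largest depth of a separated triple. We have $m\ge1$, because $N_0\neq\emptyset$. Fix a large constant $\xi_*$. For each power of two $\xi\in[\xi_*,2L]$, add weight $\xi/\ln_{m-1}\xi$ to $\alpha=1/\xi$.

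If $m=1$, the added weights total $\lesssim\ln L$. If $2\le m\le\infty$, they grow at least geometrically, so they total $\lesssim L/\ln_{m-1}L=\Lambda_m$. By C7 or C6, respectively, the total is $\lesssim R$.

If $r\ge\exp(-\xi_*)$, then $\sqrt rH\gtrsim1$ and we take $\varepsilon=1$. Otherwise, let $\xi$ be the power of two with $\ln(1/r)\le\xi<2\ln(1/r)$, so that $r^{1/\xi}\ge\exp(-1)$. There are three possibilities.

- If $m=\infty$, then $w_{1/\xi}D_{1/\xi}\ge H\gtrsim1$. Take $\varepsilon=1$.
- If $m<\infty$ and $|f-g|_{S_e}\le\exp(-\xi/8)d$, then Lemma A.3 gives $w_{1/\xi}D_{1/\xi}\gtrsim1$. Take $\varepsilon=1$.
- Otherwise $|f-g|_{S_e}\gtrsim r^{1/4}$, so $H_e\gtrsim\sqrt r$. Take $\varepsilon=0$.

**Pooling triples.** We take $\varepsilon=\eta$ in Cases 3 to 5, and $\varepsilon=0$ in Case 6. In each case we bound $r\rho$ and $d$ by a constant times (2), using Lemma A.2 throughout.

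*Case 3: some triple satisfies C1.* Then $R\eta/L=1/\eta$. It suffices to note that $d\le\rho\lesssim\sqrt H\le\eta+H/\eta$.

*Case 4: no triple satisfies C1, and some triple satisfies C2.* Then $R=\eta^{-2}$, and (2) is at least
$$\eta+\Big(r+\frac1L\Big)\Big(\frac{H_e}{\eta^2}+\frac H\eta\Big).$$
We have $r\rho\lesssim\eta+rH/\eta$. Because C1 fails, (P1) gives
$$d\lesssim|f-g|_{S_e}+|f-g|_Z\lesssim\sqrt{H_e}+H^{3/4}\lesssim\eta+\frac{H_e}\eta+\frac H{\eta^{1/3}} .$$
This suffices, since $L\le\eta^{-2/3}$.

*Case 5: no triple satisfies C1 or C2, and some triple satisfies C3 or C4.* Let $m$ be the maximum of $1$ and the depths of the pooling triples. Then $R=(n\Lambda_m)^{1/2}$ and $R\eta=\Lambda_m$. So (2) is at least
$$\eta+\Lambda_m\Big(r+\frac1L\Big)\Big(\frac{H_e}\eta+H\Big)+\Lambda_mD_{1/L}.\tag{3}$$

If a pair agrees on $Z\cup S_e$, both of its flags lie in $F^k\cap F^l$, because C1 fails for $(k,l,e)$ and $(l,k,e)$. They are then equal, because C2 fails. Thus (P1) gives $\rho\lesssim\sqrt{H_e}+\sqrt{\rho H}$, and hence $\rho\lesssim\sqrt{H_e}+H$. For every $\theta\in[0,1]$, it follows that
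$$\theta\rho\lesssim\eta+\theta\Big(\frac{H_e}\eta+H\Big).$$
Taking $\theta=r$ bounds $r\rho$ by (3). If $m=\infty$, taking $\theta=1$ bounds $d$. If $d\le\rho/L$, taking $\theta=1/L$ bounds $d$.

It remains to treat $m<\infty$ and $\rho<Ld$. If $|f-g|_{Z\cap S_e}\le n^{-1/8}d$, then Lemma A.3 with $\xi=L$ gives $d\lesssim\Lambda_mD_{1/L}$. Otherwise $n^{-1/4}d^2\lesssim\rho H_e\le LdH_e$, and therefore
$$d\lesssim n^{1/4}LH_e\lesssim RH_e/L .$$

*Case 6: no triple satisfies any of C1 to C4.* The triples $(k,l,e)$ and $(l,k,e)$ have depth $0$, and $F^k\cap F^l$ is a single point. So every pair in $N_0$ has $f=g$. By (P1), $\rho\lesssim\sqrt{\rho H_e}$, that is, $\rho\lesssim H_e$. This bounds $r\rho$.

If C5 holds for this triple, then $R\ge L$, and $d\le\rho\lesssim RH_e/L$. If C5 fails, (P1) gives $d\lesssim f(Z(F^l)\cap S_e)\le2D^e_{1/L}$. ∎

Part 1 of Theorem 1 is the case $T=n$ of the following proposition.

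**Proposition A.1.** *For each large $n$, he has a strategy such that, for every strategy of hers and every $T\le n$,*
$$\mathbb E\sum_{t=1}^TG^k(i_t,j_t)-Tv_\infty\lesssim R_n .$$

*Proof.* Consider the finite game in which she secretly chooses $T\le n$ before the state is drawn, and the payoff is $\sum_{t\le T}(G^k(i_t,j_t)-a^k)$. By the minimax theorem, it suffices to fix a mixed strategy of hers and find a reply with payoff $\lesssim R$.

We define the reply $\tau$ by induction on $t$. Let $\omega$ be his history before stage $t$. Let $\mu^l(\omega)$ be the probability that the state is $l$, his history is $\omega$, and $T\ge t$. Histories with $\mu(\omega)=0$ can be ignored.

Put $q=\mu(\omega)/|\mu(\omega)|$. Let $x^l$ be the conditional law of $i_t$ on the event defining $\mu^l(\omega)$, chosen arbitrarily if that event is null, and let $f^l$ be its flag. Let $k$ maximize $q^k$, let $j$ be given by Lemma A.5, and put $e=e(j)$. For $l\ne k$, put $r_l=q^l/q^k\in[q^l,1]$. Let $\varepsilon_l$ be given by Lemma A.6 for the triple $(k,l,e)$, the pair $(f^k,f^l)$ and the odds $r_l$.

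With probability $\sum_{l\neq k}\varepsilon_l/(2|K|)\le1/2$, he picks an experiment uniformly and plays an action that carries it. Otherwise he plays $j$. By Lemmas A.5 and A.6, the contribution of $\omega$ to the expected payoff is
$$\lesssim|\mu(\omega)|\Big(\eta+\sum_{l\ne k}\sum_\alpha w_\alpha r_l^\alpha\big(D^e_\alpha+\varepsilon_lD_\alpha\big)(f^k,f^l)\Big).\tag{4}$$

Define the potential
$$\Phi(\mu)=\sum_{k'\ne l}\sum_\alpha w_\alpha(\mu^{k'})^{1-\alpha}(\mu^l)^\alpha ,$$
where the first sum runs over ordered pairs of states. It is nonnegative, nondecreasing and homogeneous of degree one. For every state $l$, action $j'$ and signal $s$,
$$\mu^l(\omega,j',s)\le\mu^l(\omega)\,\tau(j'\mid\omega)\,f^l(e(j'),s),$$
where the inequality accounts for the event $T=t$. Therefore
$$\Phi(\mu(\omega))-\sum_{j',s}\Phi(\mu(\omega,j',s))\ \ge\ \sum_{j'}\tau(j'\mid\omega)\sum_{k'\ne l}\sum_\alpha w_\alpha(\mu^{k'})^{1-\alpha}(\mu^l)^\alpha D^{e(j')}_\alpha(f^{k'},f^l).$$

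Keep only the terms with $k'=k$, for which $(\mu^k)^{1-\alpha}(\mu^l)^\alpha\ge|\mu(\omega)|r_l^\alpha/|K|$. Experiment $e$ is used with probability at least $1/2$, and every experiment is used with probability $\gtrsim\varepsilon_l$. Hence (4) is at most a constant times the sum of $|\mu(\omega)|\eta$ and the decrease in potential at $\omega$.

Summing over histories and stages, the decreases telescope. The total payoff is $\lesssim n\eta+\Phi(p)\lesssim R$. ∎

### A.3 Proof of Theorem 1 (lower bound)

**The games.** Fix a triple $(k,l,e)$. Let $A$ and $B$ be affine functions, bounded by $1$ in absolute value on flags, with $\min\{A,B\}\le0$ on $F^k\cap F^l$.

In the game $\Gamma(A,B)$, states $k$ and $l$ each have probability $1/2$, and payoffs in other states are $0$. He has four ordinary actions, all carrying experiment $e$. He also has one *test* for each experiment in $E$. Table A.1 gives the payoffs.

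| | $j_1$ | $j_2$ | $j_3$ | $j_4$ | any test |
|---|---|---|---|---|---|
| State $k$, action $i$ | $A(\varphi^k(i))$ | $1$ | $0$ | $0$ | $1$ |
| State $l$, action $i$ | $0$ | $0$ | $B(\varphi^l(i))$ | $1$ | $1$ |

*Table A.1: Payoffs in $\Gamma(A,B)$.*

At a belief with support $\{k,l\}$, either $j_1$ or $j_3$ holds any nonrevealing profile to at most $0$. When the state is known, $j_2$ or $j_4$ does so. Hence $v_\infty\le0$, and it suffices to exhibit a strategy of hers that guarantees a total payoff $\gtrsim R$ over $n$ stages.

**Lemma A.7 (Stationary strategies).** *Suppose she plays independently across stages, with flag $f$ in state $k$ and flag $g$ in state $l$. Suppose that $A(f)\ge\delta>0$. Let $V$ be the total payoff this guarantees over $n$ stages.*

*(i) If $B(g)\ge\delta$ and $nD^e_{1/2}\le1/10$, then $V\gtrsim\min\{\delta n,\,1/D_{1/2}\}$.*

*(ii) If $B\equiv1$ and $nD^e_{1/L}\le1/10$, then $V\gtrsim\min\{\delta n,\,n^{3/4},\,1/D_{1/L}\}$.*

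*Proof.* Put $(\alpha,\delta')=(1/2,\delta)$ in (i), and $(\alpha,\delta')=(1/L,1)$ in (ii). Let $\tau$ be a best reply, and let $P$ and $P'$ be the laws of his history in states $k$ and $l$. Let $X$ count his uses of $j_1$ and $j_2$, let $X'$ count his uses of $j_3$ and $j_4$, and let $X_0$ count his tests. Then
$$2V\ge\mathbb E_P[\delta X+X_0]+\mathbb E_{P'}[\delta'X'+X_0].$$
For the event $\Omega=\{X'\ge n/2\}$, this gives $P(\Omega^c)\le4V/(\delta n)$ and $P'(\Omega)\le4V/(\delta'n)$.

Let $\Psi_t=\sum_\omega P(\omega)^{1-\alpha}P'(\omega)^\alpha$, where the sum is over his histories before stage $t$. Then $\Psi_1=1$, and
$$\Psi_t-\Psi_{t+1}=\sum_{\omega,j}P(\omega)^{1-\alpha}P'(\omega)^\alpha\,\tau(j\mid\omega)\,D_\alpha^{e(j)}\le D^e_\alpha+D_\alpha\cdot(P+P')(\text{test at }t).$$
Hölder's inequality, applied on $\Omega^c$ and on $\Omega$, gives $\Psi_{n+1}\le P(\Omega^c)^{1-\alpha}+P'(\Omega)^\alpha$. Summing over $t$, we obtain
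$$1\le\Big(\frac{4V}{\delta n}\Big)^{1-\alpha}+\Big(\frac{4V}{\delta'n}\Big)^{\alpha}+nD^e_\alpha+2VD_\alpha .$$

Suppose that $V\le\delta n/1600$, and in case (ii) also that $V\le n^{3/4}/4$. The first term is then at most $0.05$. The second is at most $0.05$ in case (i), and at most $\exp(-1/4)<0.78$ in case (ii). The third is at most $0.1$. Hence $2VD_\alpha\ge0.07$. ∎

**Conditions C2 and C4.** Let $f\ne g$ be the flags in $F^k\cap F^l$ given by the condition, and let $h$ lie in the relative interior of $F^k\cap F^l$. Let $A$ be a small positive multiple of $\langle f-g,\ \cdot-h\rangle$, and let $B=-A$.

She uses the flag $h+\theta(f-g)$ in state $k$ and the flag $h-\theta(f-g)$ in state $l$. For small $\theta$, both are available, vanish on $Z$, and are bounded away from zero elsewhere. Thus we may take $\delta\gtrsim\theta$, and Lemma A.1(iii) gives $D_{1/2}\lesssim\theta^2$.

Under C2 we have $D^e_{1/2}=0$, and Lemma A.7(i) with $\theta=n^{-1/3}$ gives $V\gtrsim n^{2/3}$. Under C4, taking $\theta$ to be a small multiple of $n^{-1/2}$ gives $V\gtrsim n^{1/2}$.

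**Conditions C1, C3 and C5.** Given a pooling triple and $f^*\in F^k\setminus F^l$, we first construct a game. Take a flag in $F^k\cap F^l$ that is positive outside $Z$, and move from it toward $f^*$. Let $h$ be the last point of this segment that lies in $F^l$. Since $h\ne f^*$, the flag $h\in F^k\cap F^l$ is also positive outside $Z$.

One of the finitely many inequalities $A\le0$ that define $F^l$ is violated at points of the segment arbitrarily close to $h$. It satisfies $A(h)=0<A(f^*)$. After rescaling $A$, we use the game $\Gamma(A,1)$.

Given a pair $(f,g)$ and $\theta\le1/2$, she uses the flags
$$f_\theta=(1-\theta)h+\theta f,\qquad g_\theta=(1-\theta)h+\theta g .$$
Then $A(f_\theta)=\theta A(f)$. By Lemma A.1(iii) and homogeneity,
$$\psi_{1/L}(f_\theta(z),g_\theta(z))\ \begin{cases}\lesssim\theta^2/L&\text{if }z\notin Z,\\ =\theta\,\psi_{1/L}(f(z),g(z))&\text{if }z\in Z.\end{cases}$$
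We apply Lemma A.7(ii) to $(f_\theta,g_\theta)$ in each of the three cases. The divergences below refer to this pair.

- *C1.* Let $(f,g)$ be given by the condition, and let $f^*=f$. Then $D^e_{1/L}=0$ and $D_{1/L}\lesssim\theta^2/L$. Taking $\theta=(L/n)^{1/3}$ gives $V\gtrsim n^{2/3}L^{1/3}$.
- *C3.* Let $f^*$ and $(f,g)=(f_n,g_n)$ be given by Lemma A.4, so that $A(f_n)\gtrsim1$. Since the pair lies in $N_0$, we have $D^e_{1/L}\lesssim\theta^2/L$. Also $D_{1/L}\lesssim\theta/\Lambda_m$. Taking $\theta$ to be a small multiple of $(\Lambda_m/n)^{1/2}$ gives $V\gtrsim(n\Lambda_m)^{1/2}$.
- *C5.* Let $f=f^*$ be given by the condition, and let $g\in F^l$ be positive outside $Z(F^l)$. On $S_e$ we have $g>0$ wherever $f>0$, so $D^e_{1/L}\lesssim\theta/L$. Also $D_{1/L}\lesssim\theta$. Taking $\theta$ to be a small multiple of $L/n$ gives $V\gtrsim L$.

In the remaining cases, a flag $f^*\in F^k\setminus F^l$ is specified. We use $\Gamma(A,1)$, where $A$ is any suitably scaled affine function with $A\le0$ on $F^l$ and $A(f^*)>0$.

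**Condition C6.** She uses the pair $(f_n,g_n)$ of Lemma A.4. Here $Z=E\times S$, so $D^e_{1/L}=0$. Moreover $A(f_n)\gtrsim1$ and $D_{1/L}\lesssim1/\Lambda_m$. Lemma A.7(ii) gives $V\gtrsim\Lambda_m$.

**Condition C7.** Here we use a strategy that changes over time. Let $(f,g)$ be given by the condition, with $f^*=f$ and $\delta=A(f)$. Choose $g^\circ\in F^l$ positive outside $Z(F^l)$, so that $g^\circ\ge\kappa f$ for some $\kappa\in(0,1]$.

Put $\theta_t=(t+1)^{-2}$. At stage $t$, independently of the past, she uses $f$ in state $k$ and $g_t=(1-\theta_t)g+\theta_tg^\circ$ in state $l$. Then $g_t\ge\kappa\theta_tf$ everywhere, and $g_t\ge(1-\theta_t)f$ on $S_e$.

Define $V$, $P$, $P'$ and $X_0$ as in Lemma A.7. Let $\pi_t$ be the product of $\kappa\theta_{t'}$ over the stages $t'<t$ at which he tested. Since $\prod_{t\geq1}(1-\theta_t)=1/2$, every history $\omega$ before stage $t$ satisfies $P'(\omega)\ge\pi_tP(\omega)/2$.

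Each of his actions has a nonnegative expected payoff in both states, and it yields at least $\delta$ in state $k$ or $1$ in state $l$. Hence $V\ge\frac\delta4\mathbb E_P\sum_{t\le n}\pi_t$. We also have $V\ge\frac12\mathbb E_PX_0$. Thus
$$V\gtrsim\mathbb E_PW,\qquad\text{where}\quad W=X_0+\sum_{t\le n}\pi_t\ge1 .$$

We bound $W$ along every path. Since $\pi_t$ is nonincreasing, $t\pi_t\le W$. Put $y_t=2W/(\sqrt\kappa\,\pi_t)$. If he tests at stage $t$, then
$$y_{t+1}=y_t\frac{(t+1)^2}{\kappa}\le y_t\frac{4W^2}{\kappa\pi_t^2}=y_t^3 .$$
Otherwise $y_{t+1}=y_t$. He tests at most $W$ times, so
$$\ln n\le\ln y_n\le3^W\ln(2W/\sqrt\kappa).$$
It follows that $W\gtrsim\ln\ln n$, and so $V\gtrsim\ln\ln n$.

**No condition holds.** By our standing assumption, two distinct states have flags $f\ne g$. Since C4 fails, these flags do not both lie in $F^k\cap F^l$. After exchanging the states if necessary, $f^*:=f\notin F^l$. If she always uses $(f,g)$, every stage has a nonnegative expected payoff, and the first stage yields at least $A(f)/2$. Hence $V\gtrsim1$.

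Applying the relevant construction to a triple that determines $R_n$ completes the proof of Theorem 1. ∎

## B Omitted proofs from Section 5

*Proof of Theorem 3.* Normalize $\|G\|\le1$. Take $n_0\ge2$ large enough that, for $n\ge n_0$, Proposition A.1 applies, $R_n$ is nondecreasing, and $R_n/n$ is nonincreasing. In particular, $R_{n+1}\le2R_n$. Let $\tau_n$ be the strategy of Proposition A.1, written in behavioral form.

**Part 1.** If $R_n\equiv1$, take a pointwise limit of a subsequence of $(\tau_n)$. The expected payoff over any fixed number of stages is continuous in his strategy, so the bound passes to the limit.

Otherwise $R_n\to\infty$. For $\nu\ge1$, let $n_\nu$ be the least $n\ge n_0$ with $R_n\ge2^\nu R_{n_0}$. Then $R_{n_\nu}\le2^{\nu+1}R_{n_0}$. He divides time into consecutive blocks of lengths $n_0,n_1,\dots$. In block $\nu$ he plays $\tau_{n_\nu}$ and ignores all earlier observations.

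Conditional on the state, whatever she recalls from earlier blocks is a private randomization. So Proposition A.1 applies to each block and to each initial segment of a block. If stage $n\ge n_0$ lies in block $\nu$, the cumulative expected payoff exceeds $nv_\infty$ by $\lesssim2^\nu R_{n_0}$. For $\nu\ge1$ we have $n\ge n_{\nu-1}$, so $2^\nu R_{n_0}\le2R_n$. The same inequality is immediate for $\nu=0$.

**Part 2.** Let $n=\lceil1/\lambda\rceil$, and let him use the strategy of part 1. Let $\Delta_t$ be the expected total payoff of the first $t$ stages minus $tv_\infty$. The monotonicity properties of $R_n$ give $\Delta_t\lesssim(1+t/n)R_n$ for all $t\geq1$. By summation by parts, the discounted payoff exceeds $v_\infty$ by
$$\lambda^2\sum_{t\ge1}(1-\lambda)^{t-1}\Delta_t\lesssim\Big(\lambda+\frac1n\Big)R_n\le2\lambda R_n .$$

For the lower bound, she continues the $n$-stage strategy of Appendix A.3 forever. It yields a nonnegative expected payoff at every stage, and a total $\gtrsim R_n$ over the first $n$ stages. Each of those stages has weight $\lambda(1-\lambda)^{t-1}\ge\lambda/4$. Since $v_\infty\le0$, it follows that $v_\lambda-v_\infty\gtrsim\lambda R_n$. ∎
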